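# Keyless Chaotic Communication at the Secrecy Capacity with a Robust Hyperbolic Transmitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a scheme in which a message is mixed into the phase dynamics of a generator of Smale–Williams or cat-map type, and integer combinations of the generated phases modulate the carrier. Let $h$ be the Kolmogorov–Sinai entropy of the generator per transmitted pulse, $R$ the message rate, and $C$ the information per pulse that a listener's Gaussian channel can carry. We prove that the listener recovers the message if $C>h+R$. If $C<h$, the listener learns exponentially little, even knowing all equations and parameters. The scheme therefore approaches the secrecy capacity with no key and no separate randomizing encoder. It tolerates a parameter mismatch of fixed size and an arbitrary offset of the carrier frequency.

## 1. Introduction

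Chaotic carriers are attractive because they are broadband, self-synchronizing [1], and apparently able to conceal a message mixed into the generator [2]. Isaeva, Jalnine and Kuznetsov [3] combined this mixing with phase modulation and with the hyperbolic generators of [4,5]. Their simulations show that transmission survives a sizeable mismatch of the excitation parameter.

Two problems remain. The first is that the confidentiality is only conditional. The channel signal of [3] has components at $\omega_0$ and $3\omega_0$ whose phases differ by twice the message, so a listener with the clock need not reconstruct the dynamics at all. Many other schemes have been broken [6]. The second problem concerns reception. There is no guarantee of rate or error probability in noise, and a frequency mismatch of $10^{-6}$ destroys the image transmitted in [3].

Information-theoretic studies of chaotic links have treated other questions. Secrecy capacities of the channels formed by chaos shift keying are computed in [7], but reaching them requires an additional code. In [8], secrecy rates are estimated from simulations of an eavesdropper with wrong parameters. In [9], two synchronized oscillators produce a common mask, which the observer must be unable to reproduce.

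Outside chaotic communication, secrecy against a noisier listener goes back to Wyner [10]. The Gaussian secrecy capacity was found in [11] and is attained by digital codes such as [12]. These codes spend random digits at a rate above the eavesdropper's capacity. The results closest to ours, [13,14], allow those digits to be non-uniform. There the randomness is a discrete index, separate from the message and supplied to an exactly known codebook. Related ideas are the use of unstable linear dynamics to protect state estimates [15] and of integer multiples of a phase as an analog code [16].

We show that the hyperbolic generator can itself do the work of the wiretap encoder. The new points are the following.

1. The message and the randomness share one continuous trajectory of an imperfectly known nonlinear system, which is never quantized.
2. The entropy of the chaos is the exact threshold for secrecy. A listener receives $\min\{R,(C-h)^+\}$ nats per pulse.
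3. The optimal secret rate is reached under parameter mismatch and frequency drift.

To our knowledge, no chaotic modulation scheme has previously been shown to attain the secrecy capacity without a key. We use the standard tools of random coding and channel resolvability [17], and the security criterion of [18].

## 2. Modulation and detection procedure

Phases are measured in turns and belong to $\mathbb T=\mathbb R/\mathbb Z$. We write $\|u\|$ for the distance to the nearest integer, maximized over components if $u$ is a vector. Logarithms are natural.

**Generator.** Time is divided into frames of $k$ steps. Within a frame,

$$\theta_{t+1}=a\theta_t+b\theta_{t-1}+\xi_t+F_t+w_t,\qquad t=0,\dots,k-1,\tag{1}$$

where $\xi$ is the message. The last two phases of a frame start the next one. The integers $a,b$ are such that $z^2-az-b$ has roots $\lambda>1>|\lambda'|$, and we put $g=1-|\lambda'|$.

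The case $(a,b)=(2,0)$ is the Bernoulli map of the Smale–Williams generator. The case $(1,1)$ is the Fibonacci map, whose square is the cat map. These are the two phase dynamics behind [3]. The imperfections $F_t$ and $w_t$ obey two conditions.

**(A)** The function $F_t(\theta_{-1},\dots,\theta_t;\xi,p)$ is $C^1$ and 1-periodic in the phases, is $L$-Lipschitz in $p\in[0,1]^q$, and satisfies
$$|F_t|\le\eta,\qquad \sum_i|\partial F_t/\partial\theta_i|\le\eta,\qquad \eta\le\tfrac12\min\{1,\ g(\lambda-1)\}.$$
The vector $p$ collects the device parameters and the values of all non-phase variables at the start of the frame. The receiver knows the functions $F_t$, but not $p$.

**(B)** The internal noises $w_t$ are independent of one another and of all other data. They satisfy $|w_t|\le\sigma\le\frac12$ and have densities bounded by $D$.

**Modulator.** From $\theta=(\theta_1,\dots,\theta_k)$ a phase-summing network forms $m$ pulses with complex amplitudes

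$$\psi(x_j),\qquad x_j=G_j\theta+d_j\in\mathbb T^P,\qquad \psi(x)=P^{-1/2}\sum_{n=1}^Pe^{2\pi i x^{(n)}}.\tag{2}$$

For $P=1$ this is pure phase modulation. The entries of the $P\times k$ matrices $G_j$ are uniform on $\{0,\dots,K-1\}$, and the offsets $d_j$ are uniform on $\mathbb T^P$. They are all drawn independently, once, and published. The network $\mathcal G=(G_j,d_j)_{j\le m}$ is independent of all other data, including the message. Our bounds are averaged over it.

We take $k=\lceil hm/\log\lambda\rceil$, so that $h$ is the entropy of the unperturbed generator per pulse.

A *digital message of rate $R$* uses a prime $M$ with $R/\log M<h/\log\lambda$, and a set $\mathcal T\subset\{2,\dots,k-1\}$ of $\lceil Rm/\log M\rceil$ steps. On $\mathcal T$ the values $\xi_t$ lie in $\{0,1/M,\dots,(M-1)/M\}$, and elsewhere they vanish.

**Channel.** A listener with signal-to-noise ratio $\rho$ observes

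$$Y_j=\sqrt\rho\,e^{2\pi i\varphi_j}\psi(x_j)+Z_j,\tag{3}$$

where the $Z_j$ are independent standard complex Gaussians. Pulse and frame boundaries are assumed known. The carrier drift $\varphi$ is unknown to the receiver and independent of the other data. It is restricted only by

$$\|\varphi_{j+1}-\varphi_j-\beta\|\le\nu\quad\text{for some }\beta\text{ and all }j.\tag{4}$$

Thus the carrier phase and the frequency offset $\beta$ are arbitrary, and the frequency may also wander by $\nu$. We put $C(\rho)=C_P(\rho)=I(x;\sqrt\rho\,\psi(x)+Z)$ for uniform $x$.

**Detection.** The receiver holds a finite bank of replicas, each consisting of a trajectory of (1) and a drift. It outputs the message of the replica whose noiseless signal is nearest to $Y$ in Euclidean distance. Each frame is treated separately, so no initial synchronization of states is needed and errors do not propagate.

The eavesdropper is given $\mathcal G$ and the data $S$, which consist of the generator's initial state, its parameters and the drift. The message is independent of $S$. The leakage over $n$ frames is $\mathcal I_n=I(\xi;Y\mid\mathcal G,S)$.

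**Theorem 1.** *Fix $a,b,q,L,P$. Let the receiver and the eavesdropper have signal-to-noise ratios $\rho_r>\rho_e>0$, and let $h,R>0$ satisfy*
$$C(\rho_e)<h<C(\rho_r)-R.$$
*There are $M,K$ and positive $\eta,\nu,\sigma_*,\alpha$, all independent of $m$, such that the following holds for all large $m$ and every generator obeying (A) and (B) with $\sigma=\sigma_*/m$.*

*(a) A frame carrying a digital message of rate $R$ is decoded with error probability at most $e^{-\alpha m}$, whatever the message, the initial state, $p$ and the drift (4).*

*(b) For every $n$ and every distribution of the message, digital or analog, $\mathcal I_n\le nDe^{-\alpha m}$.*

For uniform internal noise, $D=m/2\sigma_*$. Much weaker noise also suffices for secrecy, since only $\log D=o(m)$ is needed.

The proof uses one property of the network. Let $Q(y)$ be the density of $\sqrt\rho\,\psi(x)+Z$ for uniform $x$, and let $l(x,y)Q(y)$ be its density for given $x$. Then $C=\iint l\log l\,dx\,dQ$. Define
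$$\kappa(u)=\iint l(x,y)\,l(x+u,y)\,dx\,dQ(y),\qquad 
\Delta_N(\delta)=\max_{1\le\ell\le N}\prod_{t=1}^k\min\Big\{1,\frac1{2K\|\ell\delta_t\|}\Big\}.$$
Below, $B$ denotes constants that depend only on $a,b,q,L,P,\rho$.

**Lemma 1.** *We have*
$$|\log l(x,y)|\le B(1+|y|),\qquad |\log l(x,y)-\log l(x',y)|\le B(1+|y|)\|x-x'\|.\tag{5}$$
*For all $\delta\in\mathbb T^k$, $u\in\mathbb T^P$ and $N\ge1$,*
$$\mathbb E\,\kappa(G_j\delta+u)\le1+B\Delta_N(\delta)+Be^{-N}.\tag{6}$$

*Proof.* Up to a factor depending only on $y$, the function $l$ is the exponential of $2\sqrt\rho\,\mathrm{Re}(\bar y\psi(x))-\rho|\psi(x)|^2$. This is a trigonometric polynomial of fixed degree with coefficients $O(1+|y|)$. Together with $\int l\,dx=1$, this gives (5).

Shifting each contour of integration by one unit in the imaginary direction bounds the Fourier coefficients in $x$:
$$|\hat l(\omega,y)|\le e^{B(1+|y|)-|\omega|_1},\qquad \omega\in\mathbb Z^P.$$
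By Parseval's identity, $\kappa(u)=\sum_\omega\kappa_\omega e^{2\pi i\omega\cdot u}$ with $\kappa_\omega=\int|\hat l(\omega,y)|^2dQ$. Here $\kappa_0=1$, and $\kappa_\omega\le Be^{-2|\omega|_1}$ because $Q$ has Gaussian tails.

For $X$ uniform on $\{0,\dots,K-1\}$ we have $|\mathbb Ee^{2\pi iXv}|\le\min\{1,1/(2K\|v\|)\}$. If $0<|\omega|_\infty\le N$, choose a row of $G_j$ on which $\omega$ is nonzero. Its independent entries give $|\mathbb Ee^{2\pi i\omega\cdot G_j\delta}|\le\Delta_N(\delta)$. The terms with $|\omega|_\infty>N$ sum to at most $Be^{-N}$. ∎

Since $e^{2\pi i\varphi}\psi(x)=\psi(x+\varphi\mathbf 1)$, we absorb the drift into $x_j$ from now on. Because of the offsets $d_j$, the pairs $(x_j,Y_j)$ are independent with law $l\,dx\,dQ$. They are also independent of $\theta$ and of the matrices $G_j$. Hence, for fixed $\theta$, $\delta$ and $u_j$,

$$\mathbb E\prod_{j=1}^m l(x_j+G_j\delta+u_j,Y_j)=\prod_{j=1}^m\mathbb E\,\kappa(G_j\delta+u_j).\tag{7}$$

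## 3. Generators of hyperbolic chaos

Hyperbolicity enters in two ways. It limits the number of trajectories that the receiver must consider, and it spreads a weak noise over nearly that many trajectories. In both proofs we solve (1) in $\mathbb R$, taking $\theta_{-1},\theta_0,\xi_t\in[0,1)$.

Call a trajectory *admissible* if it solves (1) for some initial phases, some $p$ and some $|w_t|\le\sigma$.

**Lemma 2.** *For each message there are at most $B\lambda^k\sigma^{-q-2}$ admissible trajectories such that every admissible trajectory with this message stays within $B\sigma$ of one of them.*

*Proof.* The quantity $V_t=\theta_t-\lambda'\theta_{t-1}$ obeys $V_{t+1}=\lambda V_t+\xi_t+F_t+w_t$, so $|V_k|\le B\lambda^k$. Divide the range of $(\theta_{-1},V_k,p)$ into cells of side $\sigma$. From each occupied cell keep one trajectory.

Let $\delta$ be the difference of two trajectories in one cell. Put $v_t=\delta_t-\lambda'\delta_{t-1}$ and $\bar\delta=\max_t|\delta_t|$. Then
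$$v_{t+1}=\lambda v_t+e_t,\qquad |e_t|\le\eta\bar\delta+(L+2)\sigma.$$
We solve for $v$ backward from $|v_k|\le\sigma$, and for $\delta$ forward from $|\delta_{-1}|\le\sigma$. This gives
$$\bar\delta\le\sigma+\frac1g\Big(\sigma+\frac{\eta\bar\delta+(L+2)\sigma}{\lambda-1}\Big).$$
Since $\eta\le g(\lambda-1)/2$, it follows that $\bar\delta\le B\sigma$. ∎

The growth rate $\lambda$ in this count does not depend on the mismatch, which reflects structural stability. For the second lemma put
$$\Lambda=\lambda-\eta/g>1,\qquad A=\lceil2\lambda/g^2\rceil,\qquad \tau=1/(2A+4).$$

**Lemma 3.** *Fix all data of a frame except $w_0$. For any integer $\ell\ge1$, any numbers $c_t$ and any $E\subset\{1,\dots,k\}$,*
$$\Pr\big(\|\ell\theta_t-c_t\|\le\tau\text{ for all }t\in\{1,\dots,k\}\setminus E\big)\le\frac{DA^{|E|}}{g\Lambda^{k-1}}.$$

*Proof.* Let $u_t=\partial\theta_t/\partial w_0$ and $v_t=u_t-\lambda'u_{t-1}$. Then $u_0=0$, $v_1=1$, and
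$$u_t=\sum_{i=0}^{t-1}(\lambda')^iv_{t-i},\qquad |v_{t+1}-\lambda v_t|\le\eta\max_{i\le t}|u_i|.$$
Suppose $0<v_1\le\dots\le v_t$. The sum for $u_i$, $i\le t$, is either nonnegative term by term or alternating with decreasing terms. In both cases $gv_i\le u_i\le v_i/g$. Therefore $|v_{t+1}/v_t-\lambda|\le\eta/g$, and the induction continues. We conclude that
$$0<u_{t+1}\le Au_t,\qquad u_k\ge g\Lambda^{k-1}.$$

We now cover the event by intervals of $w_0$, keeping the increase of $\ell\theta_t$ on each interval at most $2\tau$. For $t=1$, cut $[-\frac12,\frac12]$ into $\ell/2\tau$ equal intervals.

On an interval of stage $t$, the function $\ell\theta_{t+1}$ increases by at most $2\tau A<1-2\tau$. Its range therefore meets at most one component of the set $\{z:\|z-c_{t+1}\|\le\tau\}$. If $t+1\notin E$, keep only the corresponding subinterval. If $t+1\in E$, cut the interval into $A$ parts with equal increments.

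At stage $k$ there remain at most $A^{|E|}\ell/2\tau$ intervals. Each has length at most $2\tau/(\ell g\Lambda^{k-1})$. Multiplying the total length by $D$ gives the bound. ∎

**A realization by a flow.** Take three resonators excited in turn. During step $t$, two of them hold the amplitudes $r_te^{2\pi i\theta_t}$ and $r_{t-1}e^{2\pi i\theta_{t-1}}$. The third starts from $r_{t-2}e^{2\pi i\theta_{t-2}}$ and for unit time obeys
$$\dot z=\Gamma\,(e^{2\pi i\Phi_t}-z),\qquad \Phi_t=a\theta_t+b\theta_{t-1}+\xi_t.$$
Noise then turns its phase by $w_t$. With $\varkappa=e^{-\Gamma}$ we obtain exactly (1), where
$$r_{t+1}e^{2\pi iF_t}=1-\varkappa+\varkappa\,r_{t-2}\,e^{2\pi i(\theta_{t-2}-\Phi_t)}.$$

For small $\varkappa$ the range $\frac12\le r\le1$ is preserved, and the right side has derivatives $O(\varkappa)$ in $r_{t-2}$ and in the phases. By induction, $\sum_i|\partial r_t/\partial\theta_i|\le1$, and the derivatives in $p=(\varkappa,\theta_{-2},r_{-2},r_{-1},r_0)$ are bounded. So (A) holds with $\eta=O(\varkappa)$. We do not verify (A) for the van der Pol circuits at the numerical parameter values of [3].

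## 4. Transmission of digital information under mismatch and drift

**Proposition 1.** *Let $h+R<C(\rho)$. For every sufficiently large prime $M$, every $K\ge K_0(M)$ and $\eta\le1/(8M^2)$, there are $\nu,\sigma_*,\alpha>0$ for which part (a) of Theorem 1 holds at ratio $\rho$. The values $\xi_t$ outside $\mathcal T$ may be any numbers known to the receiver.*

*Proof.* Put $\gamma=(C-h-R)/6$. With $B$ from (5), choose $\varepsilon>0$ such that $2\varepsilon B\,\mathbb E(1+|Y_1|)\le\gamma$.

*The bank.* Round $\beta$ to a grid of mesh $\nu$, and split the frame into blocks of $J=\lfloor\varepsilon/4\nu\rfloor$ pulses. Round the first $\varphi_j$ of each block to a grid of mesh $\varepsilon$, and continue linearly within the block. This approximates every drift (4) to within $\varepsilon/2+2\nu J\le\varepsilon$. For small $\nu$ and large $m$, the number of resulting sequences is at most
$$\lceil1/\nu\rceil\,\lceil1/\varepsilon\rceil^{\lceil m/J\rceil}\le e^{\gamma m}.$$

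Combine these sequences with the trajectories of Lemma 2 for all messages. Choose $\sigma_*$ so small that $Kk\cdot B\sigma\le\varepsilon$, with $B$ from that lemma. For large $m$ the bank contains at most $e^{m(R+h+2\gamma)}$ replicas. The nearest replica is the one with the largest score $\Sigma=\sum_j\log l(x'_j,Y_j)$, where $x'_j$ are its phases.

*The correct message.* Fix the true trajectory and drift. Some replica with the correct message has $\|x'_j-x_j\|\le2\varepsilon$ for all $j$. By (5), its score is at least
$$\sum_j\big[\log l(x_j,Y_j)-2\varepsilon B(1+|Y_j|)\big].$$
The terms are independent and identically distributed, with mean at least $C-\gamma$ and finite exponential moments. By Chernoff's bound, the score exceeds $m(C-2\gamma)$ except with exponentially small probability.

*Wrong messages.* Take a replica whose message differs at some $t\in\mathcal T$, and let $\delta=\theta'-\theta$. Modulo 1,
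$$\delta_{t+1}-a\delta_t-b\delta_{t-1}=\xi'_t-\xi_t+e,\qquad |e|\le2(\eta+\sigma)\le\frac1{2M^2}$$
for large $m$. Since $M$ is prime, $\|\ell(\xi'_t-\xi_t)\|\ge1/M$ for $1\le\ell<M$. So for each such $\ell$, one of $\|\ell\delta_{t-1}\|$, $\|\ell\delta_t\|$, $\|\ell\delta_{t+1}\|$ is at least $1/[2M(1+|a|+|b|)]$. Hence
$$\Delta_{M-1}(\delta)\le(1+|a|+|b|)\,M/K.$$

Take $M$, and then $K$, so large that the right side of (6) with $N=M-1$ is at most $1+\gamma$. By (7), the score of this replica satisfies $\mathbb Ee^{\Sigma}\le e^{\gamma m}$. By Markov's inequality and the union bound, the probability that any wrong replica reaches $m(C-2\gamma)$ is at most
$$e^{m(R+h+2\gamma)+m\gamma-m(C-2\gamma)}=e^{-\gamma m}.\qquad ∎$$

## 5. Confidentiality of analog and digital information

Put $h_\eta=h\log\Lambda/\log\lambda$. This tends to $h$ as $\eta\to0$.

**Proposition 2.** *Let $K\ge1/\tau$ and $\gamma>0$. There are $s\in(0,1]$ and $\alpha>0$ such that, for large $m$, every $n$ and every distribution of the message,*

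$$\mathcal I_n\le\frac ns\log\Big(1+e^{-\alpha m}+D^se^{sm(C(\rho)-h_\eta+\gamma)}\Big).\tag{8}$$

No smallness of $\eta$ beyond (A) is required here. For the Bernoulli generator one may take any $K\ge12$ and $\eta\le\frac12$, and then $h_\eta=h\log_2(2-\eta)$.

*Proof.* The eavesdropper knows the drift and can remove it. The leakage is at most the mean Kullback–Leibler divergence of the law of $Y$, given $(\xi,\mathcal G,S)$, from $Q^{nm}$. Expand this divergence over frames by the chain rule.

In the term for one frame, condition also on the earlier history of the generator and on $w_1,\dots,w_{k-1}$. By convexity this can only increase the term. The frame is now independent of earlier observations, and only $w_0$ remains random in the generator. Let $\mu$ be the resulting law of $\theta$. It does not depend on $\mathcal G$.

Write $l_m(x,y)=\prod_jl(x_j,y_j)$. Averaged over $\mathcal G$, the divergence for the frame is
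$$\mathcal K=\mathbb E\log\int l_m\big(x+G(\theta'-\theta),Y\big)\,d\mu(\theta'),\qquad\theta\sim\mu.$$

*Near and far trajectories.* Fix a small $\varepsilon\in(0,\frac12)$. Call $\theta'$ *near* $\theta$ if there is $\ell\in\{1,\dots,m\}$ such that $\|\ell(\theta'_t-\theta_t)\|\le\tau$ for all but at most $\varepsilon k$ steps. Otherwise call it *far*. Split the integral accordingly as $U+V$.

By Jensen's inequality and $(U+V)^s\le U^s+V^s$,

$$\mathcal K\le\frac1s\log\big(\mathbb EU^s+(\mathbb EV)^s\big).\tag{9}$$

*The far part.* For a far trajectory and each $\ell\le m$, more than $\varepsilon k$ of the factors in $\Delta_m$ are at most $1/(2K\tau)\le\frac12$. By (6) and (7),
$$\mathbb EV\le\big(1+B2^{-\varepsilon k}+Be^{-m}\big)^m\le1+e^{-\alpha m}$$
for some $\alpha>0$ and large $m$.

*The near part.* Let $H$ be the binary entropy function. There are $m$ choices of $\ell$ and at most $e^{kH(\varepsilon)}$ choices of the exceptional steps. By Lemma 3, for every $\theta$ the near set has measure at most
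$$\mu_*=m\,e^{kH(\varepsilon)}\frac{DA^{\varepsilon k}}{g\Lambda^{k-1}}\le De^{-m(h_\eta-\gamma/2)},$$
provided $\varepsilon$ is small and $m$ is large.

Fix $\theta$ and the matrices $G_j$, and let $|\cdot|_{1+s}$ be the norm of $L^{1+s}(dx\,dQ^m)$. As a function of $(x,y)$, $U$ is a mixture of translates of $l_m$ with total weight at most $\mu_*$. Translation in $x$ preserves the norm, so $|U|_{1+s}\le\mu_*|l_m|_{1+s}$. Hölder's inequality gives
$$\mathbb EU^s=\iint l_mU^s\,dx\,dQ^m\le|l_m|_{1+s}\,|U|_{1+s}^s\le\mu_*^s\Big(\iint l^{1+s}\,dx\,dQ\Big)^m.$$

By (5), $s^{-1}\log\iint l^{1+s}dx\,dQ\to C$ as $s\to0$. Choose $s$ so that this quantity is at most $C+\gamma/2$. Substituting both estimates in (9) and summing over frames proves (8). ∎

*Proof of Theorem 1.* Choose $M$ and $K\ge1/\tau$ as in Proposition 1 at ratio $\rho_r$. Take $\eta\le1/(8M^2)$ so small that $h_\eta>C(\rho_e)$. Proposition 1 gives (a). Apply (8) at ratio $\rho_e$ with $\gamma=(h_\eta-C(\rho_e))/2$. Since $\log(1+z)\le z$ and $D\ge1$, this gives (b) after decreasing $\alpha$. ∎

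The proof uses just one real-valued noise kick per frame, whose digits the chaos brings up to the observable scale. The kick must have a density, so a deterministic finite-precision simulation is not covered. This agrees with the converse in [13].

## 6. Optimality of the threshold and of the rate

The next result shows that the entropy condition is sharp for this scheme.

**Theorem 2.** *Let $h,R,\rho,\gamma>0$ and $\log D=o(m)$. One can choose $M,K,\eta,\sigma_*$ so that, for uniformly distributed digital messages of rate $R$, large $m$ and every $n$,*
$$\Big|\frac{\mathcal I_n}{nm}-\min\{R,\ (C(\rho)-h)^+\}\Big|\le\gamma.$$

*Proof.* The entropy of the message is at most $n(Rm+\log M)$. Also, (8) with $\gamma/3$ in place of $\gamma$ gives
$$\mathcal I_n\le n\big[m(C-h_\eta+\gamma/3)^++\log D+s^{-1}\log3\big].$$
Taking $\eta$ small proves the upper bound.

For the lower bound we may assume $C>h$. Take $R'>0$ below $\min\{R,C-h\}$ and within $\gamma/2$ of it. Let $\xi'$ consist of $\lceil R'm/\log M\rceil$ symbols from each frame, and let $\xi''$ be the rest. By Proposition 1, a listener who knows $\xi''$ can decode $\xi'$. Since $\xi'$ and $\xi''$ are independent, Fano's inequality gives
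$$\mathcal I_n\ge I(\xi';Y\mid\xi'',\mathcal G,S)\ge n\big[(1-e^{-\alpha m})R'm-\log2\big].\qquad ∎$$

**Corollary.** *With $P$ large enough, the scheme transmits reliably and confidentially at any rate*

$$R<\log\frac{1+\rho_r}{1+\rho_e}.\tag{10}$$

*No keyless scheme with unit mean power exceeds this limit. With $P=1$ the scheme reaches any rate below $C_1(\rho_r)-C_1(\rho_e)$, and no keyless scheme with pulses of unit modulus exceeds that limit.*

*Proof.* Since $\mathbb E|\psi|^2=1$, we have $C_P(\rho)\le\log(1+\rho)$. As $P\to\infty$, $\psi(x)$ converges in law to a standard complex Gaussian. Mutual information is lower semicontinuous, so $C_P(\rho)\to\log(1+\rho)$. Both achievability statements now follow from Theorem 1. The right side of (10) is the secrecy capacity of the complex Gaussian channel [11].

The last converse is the usual argument for degraded channels. Let $X$ be a vector of $N$ pulses of unit modulus. We may regard the eavesdropper's record $Y_e$ as an attenuated copy of the receiver's record $Y_r$ with added noise. Then
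$$I(\xi;Y_r)-I(\xi;Y_e)\le I(X;Y_r)-I(X;Y_e).$$
For either listener, $I(X;Y)=NC_1(\rho)-\mathrm{KL}(\mathrm{law}\,Y\,\|\,Q^N)$. The degradation carries the receiver's $Q$ to the eavesdropper's, so it cannot increase this divergence. The difference is therefore at most $N[C_1(\rho_r)-C_1(\rho_e)]$, also conditionally on any public randomness. Fano's inequality completes the proof. ∎

For example, take $\rho_r=15$ and $\rho_e=3$, so that the two Gaussian capacities are 4 and 2 bits. A Bernoulli generator making 2.1 steps per pulse then supports any secret rate below 1.9 bits per pulse, for large $P$ and $m$.

## 7. Conclusion

The proposed scheme combines three proved properties:

1. Analog and digital messages are confidential against an eavesdropper who knows the whole design, provided the entropy of the chaos exceeds that listener's capacity.
2. Digital messages are received at the optimal secret rate, with exponentially small error.
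3. Reception tolerates a fixed parameter mismatch, any carrier phase and frequency offset, and a bounded frequency wander.

The results have several limitations. The receiver must have the better channel and must know the pulse and frame timing. The internal noise must be $O(1/m)$, and the admissible mismatch depends on the gap to capacity. The bank of replicas is exponential in $m$, that is, polynomial in the reciprocal of the error bound, so it is much larger than the single response generator of [3]. Finding a structured network with a small receiver is the natural next step.
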